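\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\seteq}{\mathbin{:=}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Curves intersecting exactly twice]
{Curves intersecting exactly twice and antichains of half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Antichains, Half-spaces, Intersection numbers, Systems of curves}
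\subjclass[2020]{57K20, 52C10, 05D05}

\begin{document}

\begin{abstract}
In this paper, we construct $g^{8/3-o(1)}$ simple closed curves on the closed
oriented surface of genus $g$ such that any two of them have geometric
intersection number two and algebraic intersection number zero.
Daly, Gaster, Lahn, Mechery and Nayak asked for the growth rate of the largest
such collection and gave a quadratic lower bound. Our result places the
exponent between $8/3$ and $3$, but does not determine it.
We do determine the exponent of a related problem in every dimension
$d\ge2$: the largest antichain of subsets cut out of $n$ points in $\R^d$ by
half-spaces has size $n^{d-o(1)}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\emph{Systems of curves} with few pairwise intersections have been studied
since the work of Juvan, Malni\v{c} and Mohar (\cite{JMM96}). Let $S_g$ be the
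closed oriented surface of genus $g$. A \emph{$k$-system} on $S_g$ is a set of
pairwise non-isotopic essential simple closed curves, any two of which meet at
most $k$ times. Building on the results of Przytycki for arcs (\cite{Prz15}),
Greene proved that a $k$-system has $O(g^{k+1}\log g)$ members for fixed $k$
(\cite{Gre19}). For $k=1$, the logarithm was removed by Aougab and Gaster
(\cite{AG25}).

One may ask instead that all the intersection numbers be \emph{equal}.
Malestein, Rivin and Theran showed that at most $2g+1$ curves can have pairwise
odd intersection numbers (\cite{MRT14}). Daly, Gaster, Lahn, Mechery and Nayak
obtained the same bound when all the algebraic intersection numbers have the
same non-zero absolute value (\cite{DGLMN20}). These bounds come from homology,
and the first case that homology does not control is the following one.
Let $\mathsf{T}(g)$ be the largest number of simple closed curves on $S_g$ such
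that any two of them have geometric intersection number $2$ and algebraic
intersection number $0$. By \cite[Proposition 13]{DGLMN20} and \cite{Gre19},
\begin{equation}\label{eq:known}
\tfrac14 g^2-g<\mathsf{T}(g)=O(g^3\log g),
\end{equation}
and the growth rate of $\mathsf{T}(g)$ is posed as a problem in
\cite[Section 6]{DGLMN20}.

\emph{Antichains} enter this problem because two curves that bound nested
regions can be made disjoint. The basic geometric question on antichains
concerns half-spaces. Let $\mathsf{A}_d(n)$ be the largest size of a family of
pairwise incomparable sets of the form $P\cap H$, where $P$ is a fixed set of
$n$ points in $\R^d$ and $H$ runs over closed half-spaces. There are only
$O(n^d)$ sets of this form (\cite{Har67}). Balogh, Regev, Smyth, Steiger and
Szegedy constructed monotone paths of nearly quadratic length in line
arrangements (\cite{BRSSS04}), and Pinchasi and Rote deduced from this that
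$\mathsf{A}_2(n)=n^{2-o(1)}$ (\cite{PR09}). Products of planar examples give
the exponent $d$ when $d$ is even, but only $d-1$ when $d$ is odd. To our
knowledge, the exponent has not been determined for odd $d\ge3$.

In this paper, we prove that
\[
\mathsf{A}_d(n)=n^{d-o(1)}\quad\text{for every $d\ge2$}
\]
(Theorem \ref{thm:half}) and that
\[
\mathsf{T}(g)\ge g^{8/3-o(1)}
\]
(Theorem \ref{thm:main}). The first result settles the exponent for
half-spaces. The second falls short of a full solution of the problem in
\cite{DGLMN20}, since we do not improve the upper bound in \eqref{eq:known}.

The proof of Theorem \ref{thm:half} adapts the layered construction of
\cite{BRSSS04} to $\R^d$. Each layer has small projections in all the
directions used so far, and it introduces two new directions of its own. To
obtain small projections we use boxes of polynomials in transcendental
numbers, a standard device (see \cite{KL06} for example).

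Our curves depend on $2+3+3$ parameters, each with about $L$ values. The first
two come from the planar case of the construction above. Three more can be
added at a finer scale, at the cost of one coordinate with $L^2$ values
(Proposition \ref{prop:circular}). The last three are the coefficients of a
quadratic polynomial, and this is where the genus is used. The graphs of two
quadratic polynomials need not meet twice. We give every polynomial its own
bands, and supply the missing intersections in separate squares. A dyadic
decomposition of the kind used in orthogonal range searching (\cite{Ben80})
shows that each polynomial needs only a polylogarithmic number of these squares
(Lemma \ref{lem:blocks}). This yields $L^{8-o(1)}$ curves in genus
$L^{3+o(1)}$.

This paper is organized as follows.
Section \ref{sec:prelim} contains a criterion for minimal position and a lemma
on small projections. In Section \ref{sec:half}, we construct separating
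families and determine the exponent of $\mathsf{A}_d(n)$.
Section \ref{sec:circ} introduces circular families, and
Section \ref{sec:curves} turns them into curves on a surface with boundary.
In Section \ref{sec:growth}, we prove the lower bound for $\mathsf{T}(g)$.

\subsection*{Convention}
\begin{enumerate}[{\rm(i)}]
\item For $n\in\Z_{>0}$, we set $[n]\seteq\{1,\ldots,n\}$.
\item For a map $\phi$ from a finite set $X$ to a totally ordered set, the
\emph{rank} of $\phi$ is the map $X\to[\,|\phi(X)|\,]$ which sends $x$ to the
position of $\phi(x)$ in $\phi(X)$. Tuples are ordered lexicographically.
\item The number of \emph{cyclic sign changes} of a real sequence
$(a_1,\ldots,a_m)$ is obtained by deleting the zeros, placing the other terms
on a circle, and counting the places where the sign changes.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Curves on surfaces}
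In this subsection, we give the criterion used to compute geometric
intersection numbers.

Let $\Sigma$ be a compact connected oriented surface with non-empty boundary.
Let $c$ and $c'$ be transverse simple closed curves in its interior which meet
in exactly two points. These points cut each curve into two arcs. Hence there
are four loops formed by one arc of $c$ and one arc of $c'$. We say that
$(c,c')$ is \emph{taut} if, for each of these four loops, some properly
embedded arc of $\Sigma$ meets the loop transversally in exactly one point.

\begin{lem}\label{lem:taut}
For any $g\ge1-\chi(\Sigma)$, there is an embedding $\Sigma\subset S_g$ under
which every taut pair has geometric intersection number $2$ in $S_g$.
\end{lem}
\begin{proof}
The double of $\Sigma$ is closed of genus $1-\chi(\Sigma)$. We obtain $S_g$ by
adding handles inside a disc in the second copy of $\Sigma$. Collapsing the new
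handles and folding the double gives a retraction $S_g\to\Sigma$. Hence
$H_1(\Sigma;\Z/2\Z)\to H_1(S_g;\Z/2\Z)$ is injective.

The four loops of a taut pair are non-zero in $H_1(\Sigma;\Z/2\Z)$, so none of
them bounds a disc in $S_g$. Thus the two curves form no bigon. Two transverse
simple closed curves without a bigon are in minimal position
(\cite[Proposition 1.7]{FM12}), and the assertion follows.
\end{proof}

\subsection{Generic linear forms}
Let $d\ge2$. We fix a vector $v=(v_1,\ldots,v_d)\in\R^d$ whose coordinates are
algebraically independent over $\Q$. A linear form $\la$ on $\R^d$ is
\emph{positive} if $\la(v)>0$. A finite set $\La$ of positive forms is
\emph{generic} if the $d|\La|$ coefficients of its members, together with
$v_1,\ldots,v_d$, are algebraically independent over $\Q$.

If $\La$ is generic, then every non-empty open set of positive forms contains a
form $\la\notin\La$ such that $\La\cup\{\la\}$ is generic. Indeed, the forms to
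be avoided lie in a countable union of hypersurfaces.

\begin{lem}\label{lem:box}
Let $r\in\Z_{>0}$ and $\delta>0$. There exists $K_0=K_0(d,r,\delta)$ with the
following property. For any generic set $\La$ with $1\le|\La|\le r$ and any
integer $K\ge K_0$, there is a set $Y\subset\R^d$ such that
\begin{enumerate}[{\rm(a)}]
\item $|Y|=K^d$,
\item $|\la(Y)|\le K^{1+\delta}$ for every $\la\in\La$,
\item the projection $Y\to\R^d/\R v$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
Take $D\in\Z_{>0}$ such that $(1+1/D)^{dr}\le1+\delta/2$. Let
$\theta_1,\ldots,\theta_R$ be the coefficients of the members of $\La$, where
$R\le dr$. Set $B\seteq\lceil K^{1/D^R}\rceil\le2K^{1/D^R}$ and
\[
\Omega\seteq\Bigl\{\sum_{e\in\{0,\ldots,D-1\}^R}c_e\,
\theta_1^{e_1}\cdots\theta_R^{e_R}\Bigm| c_e\in\{0,\ldots,B-1\}\Bigr\}.
\]
Algebraic independence gives $|\Omega|=B^{D^R}\ge K$. Let $Y$ be any subset of
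$\Omega^d$ with $K^d$ elements.

For $\la\in\La$, every element of $\la(Y)$ is a polynomial in the $\theta_j$ of
degree at most $D$ in each variable, with coefficients in $\{0,\ldots,dB-1\}$.
Hence
\[
|\la(Y)|\le(dB)^{(D+1)^R}\le(2d)^{(D+1)^{dr}}K^{1+\delta/2}.
\]
This gives (b) once $K$ is large in terms of $d$, $r$ and $\delta$.

If a difference of two distinct elements of $Y$ belonged to $\R v$, then
$v_1/v_2$ would lie in $\Q(\theta_1,\ldots,\theta_R)$. This contradicts
genericity, so (c) holds.
\end{proof}

\section{Antichains of half-spaces}\label{sec:half}

In this section, we construct large sets whose points are separated, in both
directions, by few level sets of positive forms.

\subsection{Separating families}

\begin{definition}\label{def:sep}
Let $X\subset\R^d$ be a non-empty finite set.
\begin{enumerate}[{\rm(i)}]
\item A \emph{scale} for a linear form $\la$ is a map $f\colon X\to\Z$ such that
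$f(x)<f(x')$ implies $\la(x)<\la(x')$. It is \emph{exact} if the converse
implication also holds.
\item A \emph{separating family} is a triple $(X,\La,(f_\la)_{\la\in\La})$,
where $\La$ is generic and $f_\la$ is a scale for $\la$, such that for every
ordered pair $(x,x')$ of distinct elements of $X$ there is $\la\in\La$ with
$f_\la(x)>f_\la(x')$.
\end{enumerate}
\end{definition}

Thus a scale for $\la$ is a weakly increasing function of $\la$. The following
lemma adds one layer to a separating family.

\begin{lem}\label{lem:layer}
Let $(X,\La,(f_\la))$ be a separating family, and let $Y\subset\R^d$ be a
non-empty finite set which maps injectively to $\R^d/\R v$. Then there is a
separating family $(X',\La\sqcup\{\mu_+,\mu_-\},(f'_\la))$ such that
\begin{enumerate}[{\rm(a)}]
\item $|X'|=|Y|\,|X|$,
\item $|f'_\la(X')|\le|\la(Y)|\,|f_\la(X)|$ for $\la\in\La$, and $f'_\la$ is
exact if $f_\la$ is exact,
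\item $|f'_{\mu_\pm}(X')|\le|Y|$.
\end{enumerate}
\end{lem}
\begin{proof}
By the assumption on $Y$, there is a linear form $\mu$ with $\mu(v)=0$ which is
injective on $Y$. Both $\mu$ and $-\mu$ lie in the closure of the set of
positive forms. Hence we can choose positive forms $\mu_+$ near $\mu$ and
$\mu_-$ near $-\mu$ such that $\La'\seteq\La\sqcup\{\mu_+,\mu_-\}$ is generic
and $\mu_+$, $\mu_-$ induce opposite total orders on $Y$.

Take $\eta>0$ so small that
\begin{equation}\label{eq:eta}
\la(y)<\la(y')\quad\Longrightarrow\quad\la(y+\eta x)<\la(y'+\eta x')
\end{equation}
for all $\la\in\La'$, $y,y'\in Y$ and $x,x'\in X$. Set $X'\seteq Y+\eta X$.
Applying \eqref{eq:eta} to $\mu_+$, we see that the points $y+\eta x$ are
pairwise distinct. This gives (a).

For $\la\in\La$, let $f'_\la$ be the rank of
$y+\eta x\mapsto(\la(y),f_\la(x))$. Let $f'_{\mu_\pm}$ be the rank of
$y+\eta x\mapsto\mu_\pm(y)$. By \eqref{eq:eta}, these maps are scales, and they
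satisfy (b) and (c).

Consider two distinct points $y+\eta x$ and $y'+\eta x'$. If $y\ne y'$, then one
of $f'_{\mu_+}$ and $f'_{\mu_-}$ is larger at the first point. If $y=y'$, then
$f_\la(x)>f_\la(x')$ for some $\la\in\La$, and $f'_\la$ is larger at the first
point. Hence the new family is separating.
\end{proof}

\begin{prop}\label{prop:sep}
Let $d\ge2$ and $\eps>0$. There exists $r\in\Z_{>0}$ such that, for every
sufficiently large integer $n$, there is a separating family
$(X,\La,(f_\la))$ in $\R^d$ with the following properties:
\begin{enumerate}[{\rm(a)}]
\item $|\La|=r$ and $|X|\ge n^{d-\eps}$,
\item $f_\la(X)\subset[n]$ for every $\la\in\La$,
\item at least three of the scales $f_\la$ are exact.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $\delta>0$ and $J\in\Z_{>0}$ such that
\[
\frac{dJ}{E}>d-\eps,\qquad\text{where }E\seteq d+(1+\delta)J.
\]
Set $r\seteq2J+3$ and $K\seteq\lfloor n^{1/E}\rfloor$. For large $n$, we have
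$K\ge K_0(d,r,\delta)$.

We start with $X=\{0\}$, a generic set of three forms, and constant scales,
which are exact. We apply Lemma \ref{lem:layer} $J$ times. At each step, $Y$ is
the set given by Lemma \ref{lem:box} for the current set of forms.

The resulting family has $r$ forms and $K^{dJ}$ points, and the first three
scales remain exact. A scale has at most $K^d$ values when it is introduced.
Each later step multiplies this number by at most $K^{1+\delta}$. Hence every
scale has at most $K^E\le n$ values. As the scales are ranks, we obtain (b).
Finally, $K^{dJ}\ge2^{-dJ}n^{dJ/E}\ge n^{d-\eps}$ for large $n$.
\end{proof}

\subsection{The exponent for half-spaces}

\begin{thm}\label{thm:half}
For every $d\ge2$, we have $\mathsf{A}_d(n)=n^{d-o(1)}$ as $n\to\infty$.
\end{thm}
\begin{proof}
The upper bound follows from the bound $O(n^d)$ on the number of subsets cut
out by half-spaces (\cite{Har67}).

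Let $\eps>0$ and take a separating family as in Proposition \ref{prop:sep}.
Let $\mathbb{A}$ be the affine space of linear forms $\xi$ with $\xi(v)=1$. It
has dimension $d-1$, so we may identify $\mathbb{A}\times\R$ with $\R^d$. Each
$x\in X$ defines a closed half-space
\[
H_x\seteq\{(\xi,t)\in\mathbb{A}\times\R\mid t\le\xi(x)\}.
\]
For $\la\in\La$ and $k\in f_\la(X)$, we set $\bar\la\seteq\la/\la(v)$ and
\[
t_{\la,k}\seteq\min\{\bar\la(x)\mid x\in X,\ f_\la(x)=k\}.
\]
Since $f_\la$ is a weakly increasing function of $\bar\la$, we have
\[
(\bar\la,t_{\la,k})\in H_x\quad\Longleftrightarrow\quad f_\la(x)\ge k.
\]
Let $P$ be the set of all points $(\bar\la,t_{\la,k})$. Then $|P|\le rn$.

For $x\ne x'$, choose $\la$ with $k\seteq f_\la(x)>f_\la(x')$. The point
$(\bar\la,t_{\la,k})$ lies in $H_x$ but not in $H_{x'}$. Hence the sets
$P\cap H_x$ $(x\in X)$ are pairwise incomparable. They remain so when points
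are added to $P$. Therefore
$\mathsf{A}_d(n')\ge\lfloor n'/r\rfloor^{d-\eps}$ for all large $n'$. Since $r$
does not depend on $n'$ and $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Circular families}\label{sec:circ}

In this section, we pass from separating families in the plane to sequences
whose differences change sign exactly twice around a circle.

\begin{definition}\label{def:circ}
A \emph{circular family} of length $m$ and width $N$ is a non-empty finite set
$W$ with maps $F_1,\ldots,F_m\colon W\to[N]$ such that, for any distinct
$w,w'\in W$, the sequence
\[
\bigl(F_1(w)-F_1(w'),\ldots,F_m(w)-F_m(w')\bigr)
\]
has exactly two cyclic sign changes.
\end{definition}

\begin{prop}\label{prop:circular}
Let $\eps>0$. There exists $m\ge4$ such that, for every sufficiently large
integer $L$, there is a circular family of length $m$ and width $2L^2$ with at
least $L^{5-\eps}$ elements.
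\end{prop}
\begin{proof}
We apply Proposition \ref{prop:sep} with $d=2$ and $n=L$, and set
$m\seteq r+1$. Fix linear forms $\xi$ and $\mu\ne0$ with $\xi(v)=1$ and
$\mu(v)=0$. The members of $\La$ are pairwise non-proportional, so we can
number them in such a way that
\[
\la_i/\la_i(v)=\xi+s_i\mu,\qquad s_1<\cdots<s_{m-1}.
\]
Write $f_i\seteq f_{\la_i}$ for $i<m$, and let $f_m$ be a constant map. Choose
indices $b<a<c$ in $[m-1]$ whose scales are exact.

For $z=(\alpha,\beta,\gamma)\in[L]^3$, we define
\[
h_b(z)\seteq\beta,\quad h_a(z)\seteq\alpha,\quad h_c(z)\seteq\gamma,\quad
h_m(z)\seteq-(2L\alpha+\beta+\gamma),
\]
and $h_i(z)\seteq0$ for all other $i$. Let $W\seteq X\times[L]^3$, and let
$F_i$ be the rank of
\[
(x,z)\longmapsto(f_i(x),h_i(z)).
\]
Then $|W|\ge L^{5-\eps}$. The map $F_i$ has at most $L^2$ values for $i<m$, and
$F_m$ has at most $L(2L-1)$ values.

Let $w=(x,z)$ and $w'=(x',z')$ be distinct, and set
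$\Delta_i\seteq F_i(w)-F_i(w')$.

\medskip\noindent
{\bf Case 1.} Assume that $x\ne x'$. Consider the affine function
$\ell(s)\seteq(\xi+s\mu)(x-x')$. Let $i<m$.
\begin{itemize}
\item If $f_i(x)\ne f_i(x')$, then $\Delta_i$ and $\ell(s_i)$ are non-zero and
have the sign of $f_i(x)-f_i(x')$.
\item If $f_i(x)=f_i(x')$ and $i\notin\{a,b,c\}$, then $\Delta_i=0$.
\item If $f_i(x)=f_i(x')$ and $i\in\{a,b,c\}$, then $\ell(s_i)=0$ by exactness.
\end{itemize}
Since the family is separating, the first possibility occurs with both signs.
In particular, $\ell$ is strictly monotone. Every non-zero $\Delta_i$ with
$i<m$ has the sign of $\ell(s_i)$, except possibly at one index where
$\ell(s_i)=0$. That index lies between the positive and the negative terms.
Hence, after deleting zeros, $(\Delta_1,\ldots,\Delta_{m-1})$ consists of a
non-empty run of one sign followed by a non-empty run of the other sign.
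Whatever $\Delta_m$ is, there are exactly two cyclic sign changes.

\medskip\noindent
{\bf Case 2.} Assume that $x=x'$, and write
$z-z'=(\alpha_0,\beta_0,\gamma_0)\ne0$. Only $\Delta_b$, $\Delta_a$, $\Delta_c$,
$\Delta_m$ can be non-zero. In this order, they have the signs of
\[
\beta_0,\qquad\alpha_0,\qquad\gamma_0,\qquad-(2L\alpha_0+\beta_0+\gamma_0).
\]
If $\alpha_0\ne0$, then the second and the fourth terms have opposite signs,
because $|\beta_0+\gamma_0|\le2L-2$. There is then exactly one sign change on
each of the two arcs between them. If $\alpha_0=0$, then the other three terms
have sum zero and are not all zero. So both signs occur among at most three
terms, and there are again exactly two cyclic sign changes.
\end{proof}

We shall need to break the ties in a circular family. Indices are taken modulo
$m$. For $i\in[m]$, we write $w<_iw'$ if
\[
\bigl(F_i(w),F_{i+1}(w),\ldots,F_{i+m-1}(w)\bigr)<
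\bigl(F_i(w'),F_{i+1}(w'),\ldots,F_{i+m-1}(w')\bigr).
\]
This is a total order on $W$, and $F_i(w)<F_i(w')$ implies $w<_iw'$.

\begin{lem}\label{lem:ties}
Let $w,w'$ be distinct elements of a circular family. Then each of the sets
$\{i\mid w<_iw'\}$ and $\{i\mid w'<_iw\}$ is a non-empty cyclic interval of
$[m]$, and contains an index $i$ with $F_i(w)\ne F_i(w')$.
\end{lem}
\begin{proof}
The order of $w$ and $w'$ under $<_i$ is given by the first non-zero difference
$F_j(w)-F_j(w')$ with $j=i,i+1,\ldots$. Thus each zero difference inherits the
sign of the next non-zero one. This operation keeps the non-zero signs and does
not alter the number of cyclic sign changes.
\end{proof}

\section{Construction of curves}\label{sec:curves}

In this section, we fix a circular family $(W,F_1,\ldots,F_m)$ of length
$m\ge2$ and width $N$, and an integer $K\ge2$. We construct $K^3|W|$ curves on
a surface with boundary.

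\subsection{Quadratic polynomials}
Let $\mathcal{Q}$ be the set of the $K^3$ polynomials
\[
p(t)=p_0+p_1t+p_2t^2\qquad(p_0,p_1,p_2\in\{0,\ldots,K-1\}).
\]
We denote by $\dot p$ the derivative of $p$. For distinct
$p,q\in\mathcal{Q}$, we set
\[
I(p,q)\seteq\{i\in[m]\mid p(i)=q(i)\}.
\]
For $i\in I(p,q)$, we write $p\prec_iq$ if $(\dot p(i),p_2)<(\dot q(i),q_2)$.
Since $p$ is determined by $p(i)$, $\dot p(i)$ and $p_2$, this is a total order
on the polynomials with a given value at $i$. We set $\sigma_i(p,q)\seteq1$ if
$p\prec_iq$, and $\sigma_i(p,q)\seteq-1$ otherwise.

\begin{lem}\label{lem:roots}
We have $|I(p,q)|\le2$. If $I(p,q)=\{i,j\}$ with $i\ne j$, then
$\sigma_i(p,q)=-\sigma_j(p,q)$.
\end{lem}
\begin{proof}
The non-zero polynomial $p-q$ has at most two roots. If it has the roots $i$
and $j$, then it is a non-zero multiple of $(t-i)(t-j)$. Its derivative
therefore has opposite non-zero signs at $i$ and $j$.
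\end{proof}

The set $I(p,q)$ and the signs $\sigma_i(p,q)$ depend only on the signs of the
coordinates of $\nu(p)-\nu(q)$, where
\[
\nu(p)\seteq\bigl(p(1),\ldots,p(m),\dot p(1),\ldots,\dot p(m),p_2\bigr).
\]
The coordinates of $\nu(p)$ are non-negative integers less than $3m^2K$. We set
\begin{equation}\label{eq:M}
h\seteq\lceil\log_2(3m^2K)\rceil\quad\text{and}\quad M\seteq(h+1)^{2m+1}.
\end{equation}

\begin{lem}\label{lem:blocks}
There is a set $\mathcal{B}$ of pairs $(U,V)$ of disjoint non-empty subsets of
$\mathcal{Q}$ with the following properties.
\begin{enumerate}[{\rm(a)}]
\item For any distinct $p,q\in\mathcal{Q}$, there is exactly one
$(U,V)\in\mathcal{B}$ such that one of $p,q$ lies in $U$ and the other in $V$.
\item For $(U,V)\in\mathcal{B}$, the set $I(p,q)$ and the signs $\sigma_i(p,q)$
do not depend on $(p,q)\in U\times V$.
\item Each $p\in\mathcal{Q}$ lies in $U\cup V$ for at most $2M$ pairs
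$(U,V)\in\mathcal{B}$.
\end{enumerate}
\end{lem}
\begin{proof}
We write the integers $0,\ldots,2^h-1$ as binary words of length $h$. The
\emph{type} of an ordered pair $(a,a')$ of such words consists of their longest
common prefix and, if $a\ne a'$, the next digit of $a$. The type determines the
sign of $a-a'$. The pairs of a given type form a Cartesian product of two sets.
If either $a$ or $a'$ is fixed, there are at most $h+1$ possible types.

The type of $(p,q)\in\mathcal{Q}^2$ is the list of the types of the $2m+1$
pairs of corresponding coordinates of $\nu(p)$ and $\nu(q)$. The pairs of a
given type again form a product $U\times V$. Let $\mathcal{B}$ consist of the
pairs $(U,V)$ arising from the types of those $(p,q)$ with $\nu(p)<\nu(q)$. This
inequality depends only on the type, so $U$ and $V$ are disjoint.

Since $\nu$ is injective, we have (a). The type determines the signs of the
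coordinates of $\nu(p)-\nu(q)$, which gives (b). A fixed polynomial occurs as
the first entry in at most $M$ types, and as the second entry in at most $M$
types. This gives (c).
\end{proof}

Let $(U,V)\in\mathcal{B}$ and $(p,q)\in U\times V$. By Lemma \ref{lem:roots},
we can choose signs $\tau_j(U,V)\in\{1,-1\}$ for $1\le j\le2-|I(p,q)|$ such that
\begin{equation}\label{eq:signs}
\sum_{i\in I(p,q)}\sigma_i(p,q)+\sum_{j}\tau_j(U,V)=0.
\end{equation}
By Lemma \ref{lem:blocks}\,(b), one choice works for all $(p,q)\in U\times V$.

\subsection{The surface}
We build an oriented surface $\Sigma$ from planar rectangles, called
\emph{rooms}, and from bands. Each room has a set of \emph{visitors} in
$\mathcal{Q}$. Each visitor has an \emph{entrance} and an \emph{exit}, which
are closed intervals in the sides of the room. All these intervals are pairwise
disjoint. There are two kinds of rooms.

\begin{enumerate}[{\rm(R1)}]
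\item For $i\in[m]$ and $u\in\{p(i)\mid p\in\mathcal{Q}\}$, the room $D_{i,u}$
is a copy of the rectangle $[-1,1]\times[0,N]$. Its visitors are the $p$ with
$p(i)=u$. Their entrances are on the left side and their exits on the right
side. If $p\prec_iq$, then the entrance of $p$ is above that of $q$, and the
exit of $p$ is below that of $q$.

We mark the points $(0,1),\ldots,(0,N-1)$. They divide the middle line
$\{0\}\times[0,N]$ into $N$ \emph{gaps}, numbered from bottom to top.

\item For each $(U,V)\in\mathcal{B}$ and each sign $\tau_j(U,V)$, we take a
square room with the set of visitors $U\cup V$. The members of $U$ pass from
left to right along disjoint horizontal strips. The members of $V$ pass along
disjoint vertical strips, upwards if $\tau_j(U,V)=1$ and downwards if
$\tau_j(U,V)=-1$. The entrances and exits are the ends of these strips.
\end{enumerate}

The \emph{route} of $p\in\mathcal{Q}$ is the cyclic sequence consisting of
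$D_{1,p(1)},\ldots,D_{m,p(m)}$, followed by the square rooms visited by $p$ in
any order. For each room on the route, we attach a band from the exit of $p$ in
this room to the entrance of $p$ in the next one, compatibly with the
orientations. We call these the \emph{bands of $p$}.

Finally, we remove a small open disc around each marked point. The radii will
be chosen after the curves are drawn, so that the discs miss the curves. Let
$\Sigma$ be the resulting compact oriented surface. Every entrance, every exit
and every gap gives a properly embedded arc of $\Sigma$.

There are at most $3m^3K$ rooms of kind (R1), each with fewer than $N$ holes.
By Lemma \ref{lem:blocks}\,(c), each route has at most $m+4M$ bands. Since
$\chi(\Sigma)$ is the number of rooms minus the numbers of holes and of bands,
we obtain
\begin{equation}\label{eq:chi}
1-\chi(\Sigma)\le3m^3KN+K^3(m+4M).
\end{equation}

\subsection{The curves}
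For $(p,w)\in\mathcal{Q}\times W$, we define an oriented curve $c(p,w)$ which
follows the route of $p$.

On every entrance and every exit of $p$, we choose distinct interior points
labelled by $W$. They increase from right to left, as seen in the direction of
travel. The order used is $<_i$ in the room $D_{i,p(i)}$, and $<_1$ in the
square rooms.

In each room $D_{i,u}$, we also choose distinct points on the middle line, one
for each pair $(p,w)$ with $p(i)=u$. The point of $(p,w)$ lies in the interior
of the gap numbered $F_i(w)$. For fixed $p$, the heights of these points
increase with respect to $<_i$. This is possible because $F_i(w)<F_i(w')$
implies $w<_iw'$.

In $D_{i,p(i)}$, the curve $c(p,w)$ consists of two straight segments, from its
entrance point to its middle point and then to its exit point. In a square
room, and in a band viewed as a rectangle, it is the straight segment between
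its two points. Since $c(p,w)$ passes through each room and each band at most
once, it is a simple closed curve.

\begin{prop}\label{prop:curves}
Any two of the curves $c(p,w)$, $(p,w)\in\mathcal{Q}\times W$, meet
transversally in exactly two points, with opposite signs, and form a taut pair.
\end{prop}
\begin{proof}
Let $c=c(p,w)$ and $c'=c(q,w')$ with $(p,w)\ne(q,w')$. We use the following
fact repeatedly. Two segments with distinct endpoints joining the same opposite
sides of a rectangle cross once if their orders on the two sides differ, and
are disjoint otherwise.

\medskip\noindent
{\bf Case 1.} Assume that $p=q$. In each room, $c$ and $c'$ keep the same order
throughout, so they do not meet there. In the band leaving $D_{i,p(i)}$, the
order changes from $<_i$ to $<_{i+1}$, where $<_{m+1}$ means $<_1$. In the other
bands the order does not change. By Lemma \ref{lem:ties}, the curves therefore
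cross exactly twice, in two different bands. At one crossing $c$ passes from
the right of $c'$ to its left, and at the other it passes back. Hence the signs
are opposite.

The two crossings cut the route of $p$ into two stretches. Each of $c$ and $c'$
has one arc along each stretch. Consider a loop formed by an arc of $c$ and an
arc of $c'$.

If the two arcs run along different stretches, then the loop meets each
entrance of $p$ exactly once. Suppose that they run along the same stretch. The
indices $i$ such that $D_{i,p(i)}$ lies on this stretch form one of the two
intervals in Lemma \ref{lem:ties}. So $F_i(w)\ne F_i(w')$ for one of them. The
gap numbered $F_i(w)$ in $D_{i,p(i)}$ meets the arc of $c$ once and misses $c'$.
Hence $(c,c')$ is taut.

\medskip\noindent
{\bf Case 2.} Assume that $p\ne q$. Let $(U,V)$ be the pair given by
Lemma \ref{lem:blocks}\,(a). We may assume that $p\in U$ and $q\in V$. The
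curves have no band in common, so they can meet only in rooms.

The common rooms of kind (R1) are the $D_{i,p(i)}$ with $i\in I(p,q)$. In such a
room, the orders of $c$ and $c'$ on the left and right sides are opposite. Their
order on the middle line agrees with exactly one of these. Hence they cross
exactly once in the room, whatever $w$ and $w'$ are. If $p\prec_iq$, then both
curves move to the right and $c'$ passes from below $c$ to above $c$, which is
a positive crossing. Thus the sign of the crossing is $\sigma_i(p,q)$.

In the $j$-th square room of $(U,V)$, the curves cross once, with sign
$\tau_j(U,V)$. In any other common square room, they run along disjoint
parallel strips, by the uniqueness in Lemma \ref{lem:blocks}\,(a). The total
number of crossings is therefore
\[
|I(p,q)|+\bigl(2-|I(p,q)|\bigr)=2,
\]
and their signs are opposite by \eqref{eq:signs}.

The two crossings lie in different rooms. Each of the two oriented arcs of $c$
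starts in one of these rooms, and meets the exit of $p$ from that room exactly
once. The curve $c'$ meets no exit of $p$. Hence $(c,c')$ is taut.
\end{proof}

Every room and every band meets one of the curves, and any two curves meet.
It follows that $\Sigma$ is connected, so Lemma \ref{lem:taut} applies to it.

\section{The lower bound for closed surfaces}\label{sec:growth}

In this section, we choose the parameters and prove the main theorem.

\begin{thm}\label{thm:main}
For every $\eps>0$ and all sufficiently large $g$, the surface $S_g$ carries at
least $g^{8/3-\eps}$ simple closed curves such that any two of them have
geometric intersection number $2$ and algebraic intersection number $0$.
\end{thm}
\begin{proof}
Take $\delta\in(0,1)$ such that $(1-\delta)(8-\delta)/3>8/3-\eps$. Let $m$ be
given by Proposition \ref{prop:circular} with $\delta$ in place of $\eps$, and
set
\[
L\seteq\lfloor g^{(1-\delta)/3}\rfloor.
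\]
For large $g$, there is a circular family $W$ of length $m$ and width $N=2L^2$
with $|W|\ge L^{5-\delta}$. We apply the construction of
Section \ref{sec:curves} with $K=L$. By \eqref{eq:M} and \eqref{eq:chi},
\[
1-\chi(\Sigma)\le6m^3L^3+L^3(m+4M)=O\bigl(L^3(\log L)^{2m+1}\bigr),
\]
where the implied constant depends only on $m$. Since $m$ is fixed and
$L^3\le g^{1-\delta}$, we have $1-\chi(\Sigma)\le g$ for large $g$.

We embed $\Sigma$ in $S_g$ by Lemma \ref{lem:taut}. By
Proposition \ref{prop:curves}, any two of the curves $c(p,w)$ have geometric
intersection number $2$ and algebraic intersection number $0$. In particular,
they are essential and pairwise non-isotopic. Their number is
\[
K^3|W|\ge L^{8-\delta}\ge g^{8/3-\eps}
\]
for large $g$.
\end{proof}

Combining Theorem \ref{thm:main} with \eqref{eq:known}, we obtain
\[
\frac83\le\liminf_{g\to\infty}\frac{\log\mathsf{T}(g)}{\log g}
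\le\limsup_{g\to\infty}\frac{\log\mathsf{T}(g)}{\log g}\le3.
\]

\begin{remark}
Suppose that $\kappa>0$ and that, for every $\eps>0$, there are circular families
of a fixed length, of width $N$ and of size at least $N^{\kappa-\eps}$ for all
large $N$. Taking $K=\lfloor\sqrt N\rfloor$ in Section \ref{sec:curves} gives
$\mathsf{T}(g)\ge g^{1+2\kappa/3-o(1)}$. Proposition \ref{prop:circular} is the
case $\kappa=5/2$. Any larger value of $\kappa$ would improve
Theorem \ref{thm:main}.
\end{remark}

By Theorem \ref{thm:half}, the antichain condition for half-spaces does not
lower the exponent. We do not know whether the same holds for curves.

\begin{problem}
Is there a constant $c>0$ such that $\mathsf{T}(g)=O(g^{3-c})$?
\end{problem}

\end{document}
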